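\documentclass[aps,pra,twocolumn,nofootinbib,a4paper,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Free-space QKD using a squeezed laser with optimal loss scaling and arbitrary modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous-variable quantum key distribution with an amplitude-modulated squeezed laser, self-homodyne detection and a passive eavesdropper. We derive a closed-form composable key length in which the modulation affects secrecy only through one Fisher information, and the square-root finite-size corrections shrink with the transmissivity. The tolerable loss then grows by 10~dB per decade of block size, which is the optimal scaling. For the source, detector and $10^{10}$ pulses previously shown to tolerate 18~dB, random-code reconciliation yields a key of more than 128 bits at 70~dB, with modulation noise and unknown fading included. Zero information leakage is not required. With stronger modulation, the high-loss key length approaches at least twice the ceiling of the zero-leakage protocol once the number of pulses is large compared with the inverse transmissivity. We also treat discrete modulation. With exactly pure squeezed states, every finite constellation has a negative Devetak--Winter rate at high loss, whereas any amount of trusted preparation noise lets finite constellations approach the Gaussian performance.
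\end{abstract}

\maketitle

\section{Introduction}

An optical link from a satellite delivers only a small part of the transmitted light to the receiver. The rest is spread by diffraction and scattering, and anyone who collects it can listen without disturbing the link. A satellite in low orbit also stays in view for only a few minutes. A cryptographic scheme for such a link must therefore cope with high loss, with an eavesdropper who holds almost all of the light, and with a limited number of signals.

Hosseinidehaj, Winnel and Ralph \cite{HWR} proposed a continuous-variable (CV) quantum key distribution (QKD) protocol for this setting. Alice modulates the amplitude of a squeezed laser, Bob detects it directly, and monitoring of the line of sight is assumed to restrict the eavesdropper, Eve, to collecting lost light. Following Jacobsen \emph{et al.} \cite{Jacobsen}, the modulation brings the amplitude variance up to the shot-noise level, which decouples Eve from Bob's data. The composable analysis of Ref.~\cite{HWR} reaches 18~dB of loss with $N=10^{10}$ pulses and 23~dB with $N=10^{11}$. The obstacle is a correction of order $\sqrt N$ from the asymptotic equipartition property (AEP). It has to be paid out of a mutual information of order $N\eta$, where $\eta$ is the transmissivity, so $N$ must grow as $\eta^{-2}$. The effect of discrete modulation was left as an open question.

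Related leakage-suppressing protocols, which measure both quadratures, have been analysed under active attacks \cite{Winnel,Dias}. For coherent states, Staffieri, Scala and Lupo \cite{Staffieri} used R\'enyi entropies to improve on the AEP for binary and quaternary phase modulation under passive attacks. Leverrier \cite{Lev26} obtained a small finite-size correction against general attacks, which still does not decrease with $\eta$. Closest to our work, Zaunders \emph{et al.} \cite{Zaunders} observed that when the leakage is zero, privacy amplification and its finite-size cost can be dropped. They demonstrated direct message transmission at 27.1~dB, a limit set by their apparatus. That argument applies at the zero-leakage point, where the rate cannot exceed half of the repeaterless bound \cite{PLOB}. Even slightly away from this point, Eve's information accumulates over the block and has to be bounded and removed.

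Here we bound this information for an arbitrary modulation, at any loss and any block size. The resulting key length requires $N$ to grow only as $\eta^{-1}$. We use it to extend the range of the protocol of Ref.~\cite{HWR} by more than 50~dB, to exceed the mutual-information ceiling that limits both Refs.~\cite{HWR,Zaunders}, and to answer the question about discrete modulation.

\section{The model}

We keep the physical model of Ref.~\cite{HWR}. The laser is bright, so direct detection measures the amplitude quadrature. The preparation and detection noises are trusted and calibrated, the channel is a fading pure-loss channel, and Eve is passive.

We change the classical processing. Bob flips the signs of his outcomes according to a secret codeword and publishes the result. Alice finds the codeword by correlating the published record with her modulation. This is the one-dimensional case of multidimensional reconciliation \cite{multi}.

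The analysis rests on two observations. First, Eve's quantum state can be prepared from one real number per pulse. Second, flipping the sign of Bob's outcome changes its joint distribution with this number by an amount that is at most proportional to the transmissivity. The constant is a Fisher information that vanishes at the zero-leakage point. Bob's full entropy, whose fluctuations cause the AEP correction, never enters.

\section{Squeezed-state protocol with arbitrary modulation}

We use shot-noise units. Before modulation, each pulse is a centred Gaussian state with covariance matrix ${\rm diag}(V,W)$ in the amplitude and phase quadratures $(\hat q,\hat p)$. These variances include the preparation noise, and we assume $V\le1<W$ and $VW\ge1$. Alice displaces pulse $i$ along $\hat q$ by $a_i$. The $a_i$ are independent draws from a continuous or discrete distribution with zero mean and variance $S$.

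Pulse $i$ sees a transmissivity $\eta_i$. Bob's detector has efficiency $\eta_B$ and electronic noise $\nu_B$. He divides his reading by $\sqrt{1+\nu_B}$ to obtain $y_i$. Given $a_i$, this is Gaussian with mean $\sqrt{\tau_i}\,a_i$ and variance $\sigma_i^2$, where
\begin{equation}\label{channel}
\tau_i=\frac{\eta_B\eta_i}{1+\nu_B},\qquad \sigma_i^2=1-\tau_i(1-V).
\end{equation}

The parties agree publicly on a code $c:\{0,1\}^k\to\{\pm1\}^N$ and proceed over an authenticated channel.
\begin{enumerate}
\item Bob draws a uniform $k$-bit string $m$. He announces $b_i=c_i(m)\,y_i$ for all $i$, and a $t$-bit hash of $m$.
\item Alice computes a guess $\hat m$ from $a$ and $b$ alone, and aborts if its hash differs from Bob's.
\item Alice reconstructs Bob's record as $c_i(\hat m)\,b_i$. The parties test that $\sum_i\tau_i\le\bar n$, for an agreed $\bar n$, and abort if the test fails.
\item They hash $\hat m$ and $m$ to $\ell$-bit keys $K_A$ and $K_B$.
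\end{enumerate}
Both hashes are fresh, public, uniformly random binary Toeplitz matrices. Distinct inputs therefore collide with probability exactly $2^{-t}$ and $2^{-\ell}$, respectively.

We say that the test has error $\epsilon_{\rm PE}$ if, applied to the true record, it passes with probability at most $\epsilon_{\rm PE}$ whenever $\sum_i\tau_i>\bar n$. If the transmissivities are known, for instance from the received carrier power, then $\epsilon_{\rm PE}=0$. Appendix~\ref{AppPE} gives a test for unknown transmissivities in the sub-channel model of Ref.~\cite{HWR}. As in Ref.~\cite{Lev15}, testing after reconciliation means that no data are sacrificed.

\subsection{Eavesdropping assumptions}

Eve receives all light lost in the channel, and may store it and measure it jointly at any time. She injects no light. The sequence $(\eta_i)$ is independent of the signals. It may have any correlations in time, and Eve may know it. The protocol is $\epsilon$-secure if
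\begin{equation}\label{secdef}
\tfrac12\big\|\rho^{\rm acc}_{K_AK_BE'}-\rho^{\rm ideal}_{K_AK_B}\otimes\rho^{\rm acc}_{E'}\big\|_1\le\epsilon .
\end{equation}
Here $\rho^{\rm acc}$ is the unnormalised state on the event of no abort, $E'$ comprises Eve's system and the public transcript, and $\rho^{\rm ideal}$ describes identical uniform keys. By convexity it suffices to prove Eq.~(\ref{secdef}) for each fixed sequence $(\eta_i)$.

\section{Finite-size security analysis}

\subsection{Eve's information}

Fix any $v<1$ with $1/W\le v\le V$, and put
\begin{equation}
s=1-v,\qquad u=V-v .
\end{equation}
Alice's pulse is a mixture of pure squeezed states with wavefunctions $\psi_x(q)\propto e^{-(q-x)^2/4v}$, followed by an independent Gaussian displacement in $\hat p$ of variance $W-1/v$. The centre $x$ is $a$ plus an independent Gaussian variable of variance $u$. Let $f$ be the probability density of $x$, and define
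\begin{equation}\label{Fdef}
F=\int\! f(x)\Big[x+s\frac{f'(x)}{f(x)}\Big]^2dx=S+u-2s+s^2J,
\end{equation}
where $J=\int f'^2/f$ is the Fisher information. We assume that $f$ is absolutely continuous with $J<\infty$. This holds for Gaussian modulation, and for every modulation if $u>0$. Note that $F=0$ exactly when $f=\phi_s$, the centred Gaussian density of variance $s$. This is the zero-leakage condition of Ref.~\cite{Jacobsen}.

Bob's normalised measurement is the same as a pure loss of transmissivity $\eta_B/(1+\nu_B)$ followed by ideal homodyne detection. Giving this extra lost light to Eve can only help her. We may therefore use a single beam splitter of transmissivity $\tau$. For the input $\psi_x$, the output wavefunction in Bob's and Eve's amplitude quadratures $(y,q_E)$ is proportional to
\begin{multline}
\exp\Big[-\frac{(\sqrt\tau\,y+\sqrt{1-\tau}\,q_E-x)^2}{4v}\\
-\frac{(\sqrt{1-\tau}\,y-\sqrt\tau\,q_E)^2}{4}\Big].
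\end{multline}
Collecting the terms that contain $q_E$, Eve's wavefunction given $x$ and $y$ is proportional to
\begin{equation}\label{Evestate}
\exp\Big[-\frac{(1-\tau s)q_E^2-2\sqrt{1-\tau}\,z\,q_E}{4v}\Big],
\end{equation}
where
\begin{equation}
z=x-\sqrt\tau\,s\,y .
\end{equation}
The displacement in $\hat p$ leaves $y$ unchanged and acts on Eve's mode as an independent random displacement. Hence, conditioned on all of Alice's and Bob's data and on the $x_i$, Eve's state depends only on the $z_i$. She could prepare it from these numbers. Since trace distance contracts under channels, it is enough to prove security against a classical Eve who holds $z_1,\dots,z_N$.

Given $x$, the outcome $y$ is Gaussian with mean $\sqrt\tau x$ and variance $1-\tau s$. If $f=\phi_s$, then $z$ and $y$ are jointly Gaussian and uncorrelated, with variances $s(1-\tau s)$ and $1$. Writing $f=h\,\phi_s$ in general, their joint density is therefore
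\begin{equation}\label{joint}
P(z,y)=h(z+\sqrt\tau sy)\,\phi_{s(1-\tau s)}(z)\,\phi_1(y).
\end{equation}
When the code symbol is $\pm1$, Eve's pair $(z,b)$ has density $P_\pm(z,b)=P(z,\pm b)$. By Eq.~(\ref{joint}),
\begin{equation}
H\equiv\!\int\!\big(\sqrt{P_+}-\sqrt{P_-}\big)^2=\E\big[\sqrt{h(X_+)}-\sqrt{h(X_-)}\big]^2,
\end{equation}
where $X_\pm$ are centred, jointly Gaussian variables with variance $s$ and correlation coefficient $1-2\tau s$.

Expand $\sqrt h$ in the Hermite polynomials that are orthonormal for $\phi_s$, with coefficients $C_j$. Mehler's formula gives $\E\sqrt{h(X_+)h(X_-)}=\sum_jC_j^2(1-2\tau s)^j$. Differentiating the expansion gives $\sum_jjC_j^2=s\int\phi_s[(\sqrt h)']^2=F/4s$. Since $1-r^j\le j(1-r)$ for $|r|\le1$, we obtain
\begin{equation}\label{Hell}
H=2\sum_jC_j^2\big[1-(1-2\tau s)^j\big]\le\tau F .
\end{equation}

We next turn this into a R\'enyi bound. For $1<\alpha\le2$ and $|r|\le1$,
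\begin{equation}\label{scalar}
\frac{(1+r)^\alpha+(1-r)^\alpha}{2}\le1+\alpha(\alpha-1)\big(1-\sqrt{1-r^2}\big).
\end{equation}
Indeed, both sides have the same value and slope at $r=0$. Their second derivatives, divided by $\alpha(\alpha-1)$, are the mean of $(1\pm r)^{\alpha-2}$ and $(1-r^2)^{-3/2}$. By concavity of the power $2-\alpha$, the former is at most $(1-r^2)^{\alpha-2}$, which is at most the latter.

Let $Q=(P_++P_-)/2$ and write $P_\pm=(1\pm r)Q$. Then $Q$ is even in $b$, $r$ is odd in $b$, and $H=2\int Q\,(1-\sqrt{1-r^2})$. Integrating Eq.~(\ref{scalar}) against $Q$ and using Eq.~(\ref{Hell}) gives
\begin{equation}\label{Renyi}
\int P_\pm^\alpha\,Q^{1-\alpha}\le e^{\alpha(\alpha-1)\tau F/2}.
\end{equation}
In this sense Eve sees each code symbol no better than through a Gaussian channel with signal-to-noise ratio (SNR) $\tau F$. No expansion in $\tau$ has been made.

\subsection{Secret key length}

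Given $m$, the pulses are independent, so the bounds (\ref{Renyi}) multiply. In Appendix~\ref{AppPA} we combine them with R\'enyi privacy amplification \cite{Hayashi,Dupuis}. If $\sum_i\tau_i\le\bar n$, the trace distance of Bob's key from a uniform key independent of $E'$, on the event of no abort, is at most
\begin{equation}\label{PA}
2^{(\ell+t-k-2)(\alpha-1)/\alpha}\;e^{(\alpha-1)\bar nF/2}.
\end{equation}
The probability of accepting with $\hat m\neq m$ adds at most $2^{-t}$ to give the distance in Eq.~(\ref{secdef}). If instead $\sum_i\tau_i>\bar n$, that distance is at most the acceptance probability, which is at most $2^{-t}+\epsilon_{\rm PE}$.

We require the expression (\ref{PA}) to be at most $\epsilon_s=e^{-L}$. The cost in nats is $\alpha\Lambda/2+\alpha L/(\alpha-1)$ with $\Lambda=\bar nF$. Its minimum over $1<\alpha\le2$ is
\begin{equation}\label{DPA}
\Delta(\Lambda)=\begin{cases}\Lambda+2L,&\Lambda\le2L,\\ \Lambda/2+\sqrt{2\Lambda L}+L,&\Lambda>2L.\end{cases}
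\end{equation}
Thus, \emph{for every code, decoder and loss, the protocol is $\epsilon$-secure against passive attacks, with $\epsilon=2^{-t}+\max(\epsilon_s,\epsilon_{\rm PE})$, whenever}
\begin{equation}\label{secure}
\ell\le k-t+2-\Delta(\bar nF)/\ln2 .
\end{equation}

It remains to find how large $k$ can be without frequent aborts. For this purpose only, we assume
\begin{equation}\label{tail}
\E\,e^{a^2/8S}\le\tfrac{37}{32},\qquad \tau_i\le\tau_*,\qquad\tau_*S\le\tfrac1{12}.
\end{equation}
The first condition holds for Gaussian modulation, where the expectation is $\sqrt{4/3}$, and for the constellations used below. The others describe a channel with appreciable loss.

Alice chooses the string that maximises $\sum_iw_ia_ic_i(\hat m)b_i$, using weights that satisfy
\begin{equation}\label{weights}
0\le w_i\le\sqrt{\tau_*},\qquad n\equiv\sum_iw_i^2\le\sum_iw_i\sqrt{\tau_i}.
\end{equation}
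For a known channel she takes $w_i=\sqrt{\tau_i}$, so that $n=\sum_i\tau_i$. For unknown fading she takes equal weights. Then $n=N\eta_B\eta_f/(1+\nu_B)$, where $\eta_f=\langle\sqrt\eta\rangle^2$ is the effective transmissivity of Ref.~\cite{HWR}, averaged here over the block. Define
\begin{equation}
\gamma=\frac{nS}{1+5\tau_*S}.
\end{equation}
Appendix~\ref{AppEC} shows that a uniformly random code is decoded wrongly with probability at most $2e^{-L_0}$ if
\begin{equation}\label{code}
0<k\ln2\le\gamma/2-\sqrt{2\gamma L_0}.
\end{equation}

Taking the largest integers allowed by Eqs.~(\ref{secure}) and (\ref{code}) gives our main result. \emph{Under conditions (\ref{tail}) and (\ref{weights}), the protocol is $\epsilon$-secure and has decoding error at most $2e^{-L_0}$ for a key length}
\begin{equation}\label{main}
\ell\ge\frac{\gamma/2-\sqrt{2\gamma L_0}-\Delta(\bar nF)}{\ln2}-t ,
\end{equation}
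\emph{whenever the right-hand side is positive.} For a known channel at high loss, with $\bar n=n$, the leading term is $n(S-F)/(2\ln2)$ and the finite-size corrections are $O(\sqrt n)$. Any modulation with $S>F$ therefore gives a key once $N\langle\eta\rangle$ exceeds a constant.

This scaling is optimal. Wilde, Tomamichel and Berta \cite{WTB} showed that $N$ uses of a pure-loss channel, with arbitrary two-way public communication, give an $\ell$-bit key with infidelity $\epsilon'$ only if
\begin{equation}\label{WTB}
\ell\le-N\log_2(1-\eta)+\log_26+2\log_2\frac{1+\epsilon'}{1-\epsilon'}.
\end{equation}
Their eavesdropper holds the lost light, so the bound applies to passive attacks.

Random codes are not efficiently decodable in general (see Ref.~\cite{Ray} for their use in CV QKD), but Eq.~(\ref{secure}) holds for any code. If each code symbol is repeated over a group of pulses, as in Ref.~\cite{LG09}, then given $a$ the sum of $w_ia_ib_i$ over the group is Gaussian with mean $\pm\sum_iw_i\sqrt{\tau_i}a_i^2$. Alice thus faces an ordinary binary-input Gaussian channel, whose SNR can be matched to an existing code by choosing the group length.

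\subsection{Modulation noise}

For Gaussian modulation, let $\delta=S+V-1$ be the deviation of the amplitude variance from shot noise. Equation~(\ref{Fdef}) becomes
\begin{equation}\label{FG}
F=\frac{\delta^2}{1+\delta-v}.
\end{equation}
By simply measuring $\hat q$, Eve learns $\tau\delta^2/[2(1+\delta)]$ nats per pulse about $y$, to first order in $\eta$. This equals $\tau F/2$ as $v\to0$, so the leakage coefficient is tight in that limit.

We now take the parameters of Ref.~\cite{HWR}: 10~dB of squeezing and preparation noise $0.02$, so that $V=0.12$, $W=10.02$ and $S=0.9$, together with $\eta_B=0.61$, $\nu_B=0.12$, $N=10^{10}$, $\epsilon=10^{-9}$ and $10^5$ sub-channels. At 30~dB the measurement just described gives Eve about 1500 bits per block, so the leakage cannot be ignored.

We choose $v=0.1$, giving $F<4.35\times10^{-4}$, and set $t=31$, $\epsilon_s=\epsilon_{\rm PE}=5\times10^{-10}$ and $L_0=5.5$. The individual transmissivities are unknown to the parties. To bound the abort probability, suppose that the channel has the anticipated $\eta_f$, that $\eta_i\le10\eta_f$, and that the loss is at least 18~dB. Then Eq.~(\ref{tail}) holds with $\tau_*=10n/N$. Appendix~\ref{AppPE} gives a test with $\bar nF\le0.002\,nS+2.6$, for which the total abort probability is below 1\%. Using $\Delta(\Lambda)\le\Lambda+2L$ in Eq.~(\ref{main}),
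\begin{equation}\label{numbers}
\ell\ge\frac{\gamma/2-\sqrt{11\gamma}}{\ln2}-0.003\,nS-97,
\end{equation}
where $nS\simeq4.902\times10^9\,\eta_f$ and $\gamma\simeq nS/(1+24.51\,\eta_f)$.

\begin{table}[t]
\caption{Key lengths in bits for $N=10^{10}$, $\epsilon=10^{-9}$ and abort probability below 1\%, obtained by evaluating the closed-form bounds. The source and detector are those of Ref.~\cite{HWR}, whose analysis gives no key at these losses. The column $S=0.9$ is Eq.~(\ref{numbers}), with unknown fading. The ceiling is $NI(a{:}y)$ for the same signals without fading. The column $S=5$ is Eq.~(\ref{main}) for a known constant channel.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Loss (dB)&$S=0.9$&Ceiling for $S=0.9$&$S=5$\\
\hline
20&$2.82\times10^7$&$3.54\times10^7$&$3.98\times10^7$\\
30&$3.42\times10^6$&$3.54\times10^6$&$6.03\times10^6$\\
40&$3.47\times10^5$&$3.54\times10^5$&$6.12\times10^5$\\
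50&$3.40\times10^4$&$3.54\times10^4$&$5.69\times10^4$\\
60&$3.08\times10^3$&$3.54\times10^3$&$4.22\times10^3$\\
70&$149$&$354$&--
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the results. The key length is at least 149 bits at 70~dB, and Eq.~(\ref{numbers}) is still positive at 73~dB. By Eq.~(\ref{WTB}), with aborts counted as errors, no protocol with this block size and abort probability can deliver 128 bits at 81~dB. The mutual information $I(a{:}y)$ bounds the key rate of any processing of the given signals \cite{Maurer}, and at 30, 40 and 50~dB we obtain more than 96\% of it.

\subsection{Modulation above the shot-noise level}

At the zero-leakage point $S=1-V$, and the mutual information limits the key to $(1-V)n/2$ nats at high loss. Stronger modulation is known to give higher asymptotic rates \cite{Usenko18}. We now show that this gain needs only $n\gg1$.

For Gaussian modulation with $S\ge1$, Eq.~(\ref{FG}) gives $F\le S$ and
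\begin{equation}
S-F=2-V-v-\frac{s^2}{S+u}\ge2-V-v-\frac1S .
\end{equation}
Consider a known channel with $\bar n=n$. Since $nS(1-5\tau_*S)\le\gamma\le nS$ and $\Delta(\Lambda)\le\Lambda/2+\sqrt{2\Lambda L}+2L$, Eq.~(\ref{main}) implies
\begin{align}
\ell\ln2\ge{}&\frac n2\Big(2-V-v-\frac1S-5\tau_*S^2\Big)\nonumber\\
&-\sqrt{2nS}\,\big(\sqrt{L_0}+\sqrt L\big)-2L-t\ln2 .
\end{align}
Choose $v=1/W$ and $S=\min(n,1/\tau_*)^{1/3}$. For fixed error parameters, large $n$ and small $\tau_*$,
\begin{equation}\label{capacity}
\ell\ge\frac{n}{\ln2}\Big[1-\frac{V+W^{-1}}2-O\big(n^{-1/3}+\tau_*^{1/3}\big)\Big].
\end{equation}

As $W^{-1}\le V$, the leading term is at least twice the zero-leakage ceiling. For an ideal detector and a constant channel, $n/\ln2$ is the leading term of the converse (\ref{WTB}). Pure 10~dB squeezing then approaches 90\% of what any protocol could achieve, and strong trusted phase noise raises this to 95\%. (The role of such noise in Gaussian protocols is studied in Ref.~\cite{Oruganti}.)

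The last column of Table~\ref{tab} shows that $S=5$ already exceeds the ceiling at each listed loss from 20 to 60~dB, and by more than 70\% at 40~dB. Even an unsqueezed laser with phase noise is useful. For $V=1$, $W=100$ and $S=2$, with the same detector, block size and error parameters, Eq.~(\ref{main}) gives more than 1200 bits over a known 60~dB channel.

\subsection{Discrete modulation}

The effect of a finite constellation depends sharply on the purity of the source. The derivations are in Appendices~\ref{AppPure} and \ref{AppDM}.

Suppose first that the states are pure and squeezed ($VW=1$, $V<1$) and that the detector is ideal. For every finite constellation there is a constant $C>0$ such that Eve's Holevo information obeys
\begin{equation}\label{pure}
\chi(y{:}E)\ge C\,\eta\ln(1/\eta)
\end{equation}
for all sufficiently small $\eta$. Since $I(a{:}y)=O(\eta)$, the Devetak--Winter rate $I(a{:}y)-\chi(y{:}E)$ \cite{DW} is negative at high loss. This is so even if the variance is matched exactly to shot noise.

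If $VW>1$, we can take $u>0$, and $F$ is finite. Alice can always arrange this by adding phase noise. Consider levels at the integer multiples of $D$, with probabilities proportional to $e^{-a^2/2S_0}$, and keep only those with $|a|\le a_{\max}$. Let $T$ be the contribution of the discarded levels to $\E a^2$ before truncation, and let $\omega=\exp\{-2\pi^2S_0u/[(S_0+u)D^2]\}$. If $\omega\le0.01$, then
\begin{equation}\label{lattice}
F\le\Big(\frac{|S_0+u-s|}{\sqrt{S_0+u}}+\frac{13s\omega}{D}\Big)^2+\frac{4s^2T}{u^2}.
\end{equation}
As $D\to0$ and $a_{\max}\to\infty$, $S$ tends to $S_0$ and this bound tends to the Gaussian value (\ref{FG}). The number of levels needed for a given accuracy in $S-F$ does not depend on the loss or the block size.

For the source of Ref.~\cite{HWR}, take $S_0=0.9$, $D=0.2$ and $a_{\max}=6.2$. These 63 levels fit a six-bit converter. We have $\omega<6.5\times10^{-5}$ and $T<1.3\times10^{-9}$, so $F<7\times10^{-4}$. Repeating the steps leading to Eq.~(\ref{numbers}) gives more than 140 bits at 70~dB.

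For moderate squeezing, two levels suffice. If $a=\pm\sqrt S$ with equal probabilities, $S+V=1$ and $g=S/u$, then
\begin{equation}\label{binary}
F\le S(1+g)\big(1-\sqrt{1+g}\;e^{-g/2}\big).
\end{equation}
With $V=1/2$, $W=100$ and $v=0.01$, this gives $F<0.15$ against $S=0.5$. Equation~(\ref{main}) then yields more than 790 bits over a known 60~dB channel.

\section{Conclusions}

We have bounded the information of a passive eavesdropper in squeezed-laser QKD by a single Fisher information, and obtained a composable key length with the optimal scaling of block size with loss. For the parameters of Ref.~\cite{HWR}, the tolerable loss rises from 18~dB to beyond 70~dB. The same bound allows the zero-leakage rate to be doubled in the limit of high loss and large $n$, and it shows that finite constellations work when the source is slightly mixed.

These conclusions hold within the model of Ref.~\cite{HWR}. Passivity is assumed, and our test does not certify it. Keeping $\nu_B$ fixed and the detection linear at very high loss demands a correspondingly bright carrier. Calibration errors, such as an offset in Bob's record, are not modelled. The quoted key lengths use random codes, and a practical code must be entered in Eq.~(\ref{secure}) with its own $k$. It remains open whether the factor in Eq.~(\ref{capacity}) is the best possible for finite squeezing and direct detection.

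\appendix

\section{Privacy amplification}\label{AppPA}

We use the classical case of the interpolation argument of Dupuis \cite{Dupuis}. Let $G$ be the final hash. For a complex vector $p=(p_m)$ define
\begin{equation}
\mathcal D(p)=\E_G\sum_{j\in\{0,1\}^\ell}\Big|\sum_{m:G(m)=j}p_m-2^{-\ell}\sum_mp_m\Big| .
\end{equation}
This is the $L^1$ norm of a linear function of $p$, and $\mathcal D(p)\le2\|p\|_1$. Because the collision probability is exactly $2^{-\ell}$, the same expression with squared moduli equals $(1-2^{-\ell})\|p\|_2^2$. The Cauchy--Schwarz inequality then gives $\mathcal D(p)\le2^{\ell/2}\|p\|_2$. By the Riesz--Thorin theorem,
\begin{equation}\label{RT}
\mathcal D(p)\le2^{2/\alpha-1}\,2^{\ell(1-1/\alpha)}\|p\|_\alpha .
\end{equation}

Fix the code and the verification hash. Let $P_m(z,b)$ be the density of all $N$ pairs $(z_i,b_i)$ given $m$. For each value $o$ of the $t$-bit tag, let $p_m(z,b,o)$ be the joint density of $(m,z,b,o)$ and acceptance. It is at most $2^{-k}P_m(z,b)$, and it vanishes unless $o$ is the tag of $m$. The trace distance to be bounded is $\frac12\int\sum_o\mathcal D\big(p(z,b,o)\big)$. By H\"older's inequality,
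\begin{equation}\label{Holder}
\sum_o\|p(z,b,o)\|_\alpha\le2^{t(1-1/\alpha)}\,2^{-k}\Big(\sum_mP_m^\alpha\Big)^{1/\alpha}.
\end{equation}
Let $Q_N$ be the product of the single-pulse densities $Q$, which does not depend on $m$. Jensen's inequality with respect to $Q_N$, followed by Eq.~(\ref{Renyi}), gives
\begin{align}\label{Jensen}
\int\Big(\sum_mP_m^\alpha\Big)^{1/\alpha}&\le\Big(\sum_m\int P_m^\alpha Q_N^{1-\alpha}\Big)^{1/\alpha}\nonumber\\
&\le2^{k/\alpha}e^{(\alpha-1)\bar nF/2}.
\end{align}
Equations (\ref{RT})--(\ref{Jensen}) together give Eq.~(\ref{PA}).

\section{Reconciliation with a random code}\label{AppEC}

We use the standard threshold argument \cite{Shannon57}. The function $(e^x-1-x)/x^2$ is increasing, and hence so is $(\E e^{\zeta a^2}-1-\zeta S)/\zeta^2$. By Eq.~(\ref{tail}), its value at $\zeta=1/(8S)$ is at most $2S^2$. Thus
\begin{equation}\label{mgf}
\E e^{\zeta a^2}\le1+\zeta S+2\zeta^2S^2\quad\text{for }\zeta S\le\tfrac18 .
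\end{equation}
Let $0\le\lambda\le1$. Since $\sigma_i^2\le1$, averaging over $y_i$ gives $\E e^{\pm\lambda w_ia_iy_i}\le\E e^{\zeta_\pm a^2}$, where $\zeta_\pm=\pm\lambda w_i\sqrt{\tau_i}+\lambda^2w_i^2/2$. Conditions (\ref{tail}) and (\ref{weights}) imply
\begin{gather}
|\zeta_\pm|S\le\tfrac32\tau_*S\le\tfrac18,\qquad\zeta_-^2\le\lambda^2w_i^2\tau_*,\nonumber\\
\tfrac12(\zeta_+^2+\zeta_-^2)\le\tfrac54\lambda^2w_i^2\tau_* .
\end{gather}
The score of the true string is $U=\sum_iw_ia_iy_i$. The score $U'$ of any other string is the same sum with independent uniform signs. With $\mu=1+5\tau_*S$, Eq.~(\ref{mgf}) gives
\begin{equation}
\E e^{-\lambda U}\le e^{-\lambda nS+\lambda^2\mu nS/2},\quad\E e^{\lambda U'}\le e^{\lambda^2\mu nS/2}.
\end{equation}
Set $\theta=nS-\sqrt{2\mu nSL_0}$, which is positive by Eq.~(\ref{code}). Apply Markov's inequality with $\lambda=\sqrt{2L_0/(\mu nS)}$ and $\lambda=\theta/(\mu nS)$, respectively, both of which lie in $[0,1]$. Then
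\begin{align}
\Pr[U\le\theta]&\le e^{-L_0},\nonumber\\
\Pr[U'\ge\theta]&\le e^{-(\sqrt\gamma-\sqrt{2L_0})^2/2}\le2^{-k}e^{-L_0}.
\end{align}
A union bound over the wrong strings shows that the decoding error is at most $2e^{-L_0}$.

\section{Parameter estimation for unknown fading}\label{AppPE}

Let the block consist of $N_s$ sub-channels of $d=N/N_s$ consecutive pulses, with an arbitrary constant value $\tau_j$ in sub-channel $j$. Alice computes
\begin{equation}
A_j=\sum_{i\in j}a_i^2,\qquad R_j=A_j^{-1/2}\sum_{i\in j}a_iy_i .
\end{equation}
She accepts if $A_j\ge A$ for every $j$ and $\sum_jR_j^2\le N_s+\Gamma$, for agreed thresholds $A$ and $\Gamma$.

Given $a$, the $R_j$ are independent Gaussians with means $\sqrt{\tau_jA_j}$ and variances $\sigma_j^2\in[1-\tau_j,1]$. For $0<\lambda<1/2$ and $A_j\ge A$,
\begin{align}
\ln\E e^{-\lambda R_j^2}&=-\tfrac12\ln(1+2\lambda\sigma_j^2)-\frac{\lambda\tau_jA_j}{1+2\lambda\sigma_j^2}\nonumber\\
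&\le-\lambda+\lambda^2-\lambda\tau_j\big[A(1-2\lambda)-1\big].
\end{align}
Take $\lambda=\sqrt{\ln(1/\epsilon_{\rm PE})/N_s}$, suppose that $A(1-2\lambda)>1$, and set
\begin{equation}\label{nbar}
\bar n=\frac{d\,(\Gamma+2\lambda N_s)}{A(1-2\lambda)-1}.
\end{equation}
If $d\sum_j\tau_j>\bar n$, Markov's inequality bounds the passing probability by $e^{-\lambda^2N_s}=\epsilon_{\rm PE}$, as required.

For the example in the main text, $N_s=d=10^5$, and we take $A=0.9\,dS$ and $\Gamma=3.6\,nS+1700$. Equation~(\ref{nbar}) gives $\bar n\le4.58\,nS+5900$, and hence $\bar nF\le0.002\,nS+2.6$.

To bound the abort probability, note that Eq.~(\ref{mgf}) with $\zeta S=\pm1/40$ gives $\Pr[|A_j-dS|>0.1\,dS]\le2e^{-d/800}$. The condition $\eta_i\le10\eta_f$ gives $\sum_i\tau_i\le\sqrt{\tau_*}\sum_i\sqrt{\tau_i}=\sqrt{10}\,n$. When no $A_j$ deviates in this way, we therefore have $B\equiv\sum_j\tau_jA_j\le3.5\,nS$. Since $\sigma_j^2\le1$, for $0<\lambda<1/2$,
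\begin{equation}
\ln\E e^{\lambda(\sum_jR_j^2-N_s-B)}\le\frac{\lambda^2(N_s+2B)}{1-2\lambda}.
\end{equation}
The Chernoff bound then shows that $\sum_jR_j^2$ exceeds $N_s+B+2\sqrt{(N_s+2B)x}+2x$ with probability at most $e^{-x}$ \cite{Birge}. For $x=7$ this value is below $N_s+\Gamma$. The total abort probability is at most $2e^{-5.5}+e^{-7}+2N_se^{-125}<0.01$.

\section{Holevo information for pure discrete signals}\label{AppPure}

Let the constellation have $M$ points, all with positive probability. Here $v=V$, $x=a$ and $\tau=\eta$. By Eq.~(\ref{Evestate}), Eve's state $\varphi_{a,y}$ given $a$ and $y$ is a real Gaussian wavefunction with variance $V/(1-\eta s)$ and centre $\sqrt{1-\eta}\,(a-\sqrt\eta sy)/(1-\eta s)$. Hence, in norm,
\begin{equation}\label{expand}
\varphi_{a,y}=\psi_a-\sqrt\eta\,sy\,\partial_a\psi_a+O\big(\eta(1+y^2)\big).
\end{equation}
Alice's average state $\rho_0$ has rank $M$. Let $\Pi_0$ project onto its kernel. By Eq.~(\ref{expand}), Eve's average state $\rho_E$ tends to $\rho_0$ as $\eta\to0$, and ${\rm Tr}\,\Pi_0\rho_E\le C'\eta$ for some constant $C'$. By the min--max principle, all eigenvalues of $\rho_E$ other than the largest $M$ are at most $C'\eta$. Their spectral projector $\Pi$ tends to $\Pi_0$ in operator norm.

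The function $qe^{aq/2V}$ is linearly independent of the exponentials $e^{a'q/2V}$, so $\Pi_0\,\partial_a\psi_a\ne0$. For $1\le y\le2$ and small $\eta$ it follows that
\begin{align}\label{outside}
\|\Pi\varphi_{a,y}\|^2+\|\Pi\varphi_{a,-y}\|^2&\ge\tfrac12\|\Pi(\varphi_{a,y}-\varphi_{a,-y})\|^2\nonumber\\
&\ge C''\eta,
\end{align}
with $C''>0$. Uniformly on $|y|\le2$, the joint density of $(a,y)$ stays bounded away from zero, and Eve's conditional state $\rho_y$ tends to $\rho_0$. Since $\rho_y$ has rank at most $M$, its nonzero eigenvalues are at least some $r_0>0$.

Let $(r_i,|e_i\rangle)$ and $(r'_j,|e'_j\rangle)$ be complete eigensystems of $\rho_y$ and $\rho_E$. Their relative entropy is
\begin{equation}
\sum_{i,j}|\langle e_i|e'_j\rangle|^2\Big(r_i\ln\frac{r_i}{r'_j}-r_i+r'_j\Big),
\end{equation}
and every term is nonnegative. Keeping only the terms with $r_i>0$ and $|e'_j\rangle$ in the range of $\Pi$ leaves at least $[\ln(r_0/C'\eta)-1]\,{\rm Tr}\,\Pi\rho_y$. The Holevo information is the average of this relative entropy over $y$. Restricting the average to $1\le|y|\le2$ and using Eq.~(\ref{outside}) proves Eq.~(\ref{pure}).

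\section{Fisher information of discrete constellations}\label{AppDM}

For $u>0$ we have $f'(x)/f(x)=(\E[a|x]-x)/u$. This gives Brown's identity \cite{Brown},
\begin{equation}\label{Brown}
J=\frac1u-\frac{\mathcal M}{u^2},
\end{equation}
where $\mathcal M$ is the minimum mean-square error in estimating $a$ from $x$.

For two levels, $f(x)=\phi_u(x)e^{-g/2}\cosh(\sqrt Sx/u)$, and the posterior variance of $a$ is $S/\cosh^2(\sqrt Sx/u)$. Using $\cosh r\le e^{r^2/2}$ gives $\mathcal M\ge Se^{-g/2}/\sqrt{1+g}$. Substituting this into Eqs.~(\ref{Brown}) and (\ref{Fdef}), with $s=S+u$, proves Eq.~(\ref{binary}). The first condition in Eq.~(\ref{tail}) holds because $e^{1/8}<37/32$.

For the untruncated lattice, completing the square and applying Poisson summation gives $f\propto\phi_{S_0+u}\,\Theta$, where
\begin{equation}
\Theta(x)=1+2\sum_{j\ge1}\omega^{j^2}\cos\frac{2\pi jS_0x}{(S_0+u)D}.
\end{equation}
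For $\omega\le0.01$,
\begin{equation}
\Big|\frac{\Theta'}{\Theta}\Big|\le\frac{4\pi}{D}\,\frac{\sum_{j\ge1}j\omega^{j^2}}{1-2\sum_{j\ge1}\omega^{j^2}}\le\frac{13\omega}{D}.
\end{equation}
Poisson summation also gives
\begin{equation}\label{latmgf}
\E e^{\lambda a}=e^{S_0\lambda^2/2}\,\frac{\sum_{j\in\mathbb Z}\omega_0^{j^2}\cos(2\pi jS_0\lambda/D)}{\sum_{j\in\mathbb Z}\omega_0^{j^2}},
\end{equation}
where $\omega_0=e^{-2\pi^2S_0/D^2}$. This is at most $e^{S_0\lambda^2/2}$, so $\E a^2\le S_0$ and $\E x^2\le S_0+u$. Now
\begin{equation}
x+s\frac{f'}{f}=\frac{S_0+u-s}{S_0+u}\,x+s\frac{\Theta'}{\Theta},
\end{equation}
and the triangle inequality bounds $F$ by the first term of Eq.~(\ref{lattice}).

The optimal estimator for the truncated constellation is bounded in modulus by $a_{\max}$. Applying it to the untruncated constellation shows that $\mathcal M\le\mathcal M_{\rm trunc}+4T$. By Eq.~(\ref{Brown}), truncation raises $J$ by at most $4T/u^2$. It also lowers $S$, so Eq.~(\ref{lattice}) follows from Eq.~(\ref{Fdef}).

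Finally, averaging $\E e^{\lambda a}\le e^{S_0\lambda^2/2}$ over a Gaussian $\lambda$ of variance $1/(4S)$ gives $\E e^{a^2/8S}\le(1-S_0/4S)^{-1/2}$, and truncation only lowers the left-hand side. The first condition in Eq.~(\ref{tail}) therefore holds if $S_0\le1.008\,S$. For the 63-level example, Eq.~(\ref{latmgf}) and the bound on $T$ give $S_0-S<10^{-8}$.

\end{document}
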